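\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Finitely presented coabelian subgroups of hyperbolic groups]{A short construction of finitely presented coabelian subgroups of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kropholler and Llosa Isenrich proved that, for each $m\geq 1$, some hyperbolic group maps onto $\Z^m$ with kernel of type $F_2$ and not $F_3$. We give a short, self-contained proof that needs neither BNSR-invariants nor an analysis of flat planes. The hyperbolic groups come with explicit CAT($-1$) metrics.
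\end{abstract}

\maketitle

\section{Introduction}

A group has finiteness type $F_n$ if it admits a classifying space with finite $n$-skeleton. Thus the groups of type $F_1$ are the finitely generated ones, and those of type $F_2$ are the finitely presented ones. Stallings \cite{Sta-63} separated $F_2$ from $F_3$ by finding a finitely presented group whose third homology is not finitely generated, and Bieri \cite{Bie-76} extended his example to all degrees.

A group is \emph{hyperbolic} if it acts properly and cocompactly by isometries on a proper geodesic space with uniformly thin triangles \cite{Gro-87}. Such groups have type $F_n$ for every $n$, but their subgroups need not. Brady \cite{Bra-99} used a ramified cover of a product of three graphs to find a subgroup of type $F_2$ and not $F_3$. Lodha \cite{Lod-18} replaced the ramified cover by a subcomplex of such a product, and Kropholler \cite{Kro-21} generalised both constructions. Later examples include a non-hyperbolic subgroup with a finite classifying space \cite{IMM-23}, subgroups of type $F_n$ and not $F_{n+1}$ for all $n$ \cite{LloPy-24}, and finitely presented kernels in hyperbolic groups of every cohomological dimension at least three \cite{IMN-26}.

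These subgroups all come from homomorphisms onto $\Z$. For the quotient $\Z^2$, Llosa Isenrich and Py \cite{LloPy-25} obtained kernels of type $F_n$ and not $F_{n+1}$ from complex geometry. Quotients of arbitrary rank are provided by the following theorem, of which we give a simpler proof.

\begin{theorem}[{Kropholler and Llosa Isenrich \cite{KroLlo-23}}]\label{thm:Main}
Let $m\geq 1$ be an integer. Then some hyperbolic group $G$ admits an epimorphism $\phi\colon G\to\Z^m$ whose kernel is finitely presented and not of type $F_3$.
\end{theorem}

Since hyperbolic groups have type $F_3$, this has the following consequence.

\begin{corollary}[\cite{KroLlo-23}]
Each $\Z^m$ with $m\geq 1$ is the quotient of a hyperbolic group by a finitely presented normal subgroup that is not hyperbolic.
\end{corollary}

There are two proofs in \cite{KroLlo-23}, one based on Brady's construction and one on Lodha's. Both use the theorem of Bieri, Neumann, Strebel and Renz \cite{BNS-87,BieRen-88,Ren-88} to reduce finite presentability to a statement about a sphere of real characters. The associated height maps can be constant on edges, so the Morse theory of Bux and Gonzalez \cite{BuxGon-99} is first extended to general CAT(0) cube complexes. Hyperbolicity is quoted from \cite{Bra-99,Lod-18,Kro-21}, where it is proved by excluding flat planes. The failure of $F_3$ is deduced from Euler characteristic formulae in \cite{Kro-21}.

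We keep Lodha's way of building a cube complex from a graph, and replace each of these arguments.
\begin{itemize}
\item For finite presentability we build the $\Z^m$-cover one vertex at a time, ordering the vertices by the norm of their position in $\Z^m$. All but finitely many are attached along simply connected links. No real characters appear, and the only tool is van Kampen's theorem.
\item For hyperbolicity we give every cube the shape of one explicit hyperbolic polyhedron. The complex is then locally CAT($-1$) by the link condition.
\item The failure of $F_3$ follows because there are more $3$-cubes than squares.
\end{itemize}
Moreover, our input graph is defined by the single equation $y-x=st$ over a finite field. Apart from basic algebraic topology and hyperbolic geometry, we use only the textbook facts on curvature listed in Section \ref{sec:hyperbolic}.

Several ideas have earlier sources. Coning off links is the method of Bestvina and Brady \cite{BesBra-97}. Pushing towards the origin of $\Z^m$ underlies the work of Bieri and Strebel \cite{BieStr-80} and of Bieri and Renz \cite{BieRen-88}. The properties we need from the graph are modelled on the sizeable graphs of \cite{Kro-21,KroLlo-23}. We obtain them from a cover of a complete bipartite graph in which each $4$-cycle has connected preimage, a device used for links in \cite{Bra-99,Kro-21}. The polyhedron is a classical one, a Lambert cube (see \cite{Kel-89}), and its three acute dihedral angles sit at the edges that Brady and Lodha use to exclude flats. We are not aware of an earlier use of it for these complexes.

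\subsection*{Structure} Section \ref{sec:criteria} contains the criteria for a kernel to be finitely presented and to fail $F_3$. In Section \ref{sec:examples} we construct the complex, show that it is negatively curved, and deduce Theorem \ref{thm:Main}.

\section{Finiteness properties and labelled cube complexes}\label{sec:criteria}

Let $X$ be a finite connected $3$-dimensional cube complex with embedded cubes. We write $L_{v,X}$ for the link of a vertex $v$, and assume that all links are simplicial complexes. The simplices of $L_{v,X}$ correspond to the cubes containing $v$, with the empty simplex corresponding to $v$ itself.

Let $E=\{\pm e_1,\dots,\pm e_m\}$, where $e_1,\dots,e_m$ is the standard basis of $\Z^m$. A \emph{labelling} of $X$ assigns an element of $E$ to each oriented edge, so that reversing an edge changes the sign of its label, and opposite sides of a square, oriented in parallel, have the same label. The labels around a square sum to zero, so summing labels along loops defines a homomorphism
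\[
\phi\colon\pi_1(X)\to\Z^m .
\]
Each vertex of $L_{v,X}$ inherits the label of the corresponding edge, oriented away from $v$.

\begin{theorem}\label{thm:fp}
Let $X$ be equipped with a labelling. Suppose that each vertex link is a join $\Lambda\ast V$ of a graph $\Lambda$ and a discrete set $V$ such that, for every $z\in E$,
\begin{enumerate}[(a)]
\item some vertex of $V$ has label $z$;
\item the vertices of $\Lambda$ with label $z$ span a non-empty connected subgraph $\Lambda_z$;
\item every vertex of $\Lambda$ has a neighbour in $\Lambda_z$.
\end{enumerate}
Then the image of $\phi$ has finite index in $\Z^m$, and $\ker(\phi)$ is finitely presented.
\end{theorem}

\begin{proof}
Let $Y\to X$ be the connected cover with fundamental group $\ker(\phi)$. Its deck group is the image $Q$ of $\phi$. Summing labels along paths from a base vertex gives a map
\[
h=(h_1,\dots,h_m)\colon Y^{(0)}\to\Z^m \quad\text{with}\quad h(q\cdot v)=q+h(v)\ \text{ for } q\in Q.
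\]
There are finitely many $Q$-orbits of vertices, and $h$ maps each bijectively to a coset of $Q$. In particular, $h$ is finite-to-one. By (a), edges with all labels leave every vertex, so $h$ is onto. Hence $Q$ has finite index.

List the vertices of $Y$ as $v_1,v_2,\dots$ so that the Euclidean norms $\|h(v_n)\|$ are non-decreasing. Let $Y_n$ be the finite subcomplex formed by the cubes whose vertices all lie in $\{v_1,\dots,v_n\}$. Choose $n_0\geq 1$ such that for all $n>n_0$ some coordinate of $h(v_n)$ has absolute value at least $3$. Fix $n>n_0$ and put $v=v_n$. We will show that
\[
D:=L_{v,Y_n}\subseteq L_{v,Y}=\Lambda\ast V
\]
is simply connected.

Pick $k$ with $|h_k(v)|\geq 3$ and set $z=-\operatorname{sign}(h_k(v))\,e_k$. For every simplex $\sigma$ of $D$, possibly empty, and every vertex $w$ of $\Lambda\ast V$ with label $z$, we claim that
\begin{equation}\label{eq:push}
\sigma\cup\{w\}\in\Lambda\ast V\quad\Longrightarrow\quad\sigma\cup\{w\}\in D.
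\end{equation}
We may assume that $w\notin\sigma$. Then $\sigma\cup\{w\}$ corresponds to a cube $c\times[0,1]$, where $c=c\times\{0\}\subseteq Y_n$ corresponds to $\sigma$ and has dimension at most $2$. A vertex $u$ of $c$ is at most two edges away from $v$, so $h_k(u)$ is non-zero and has the same sign as $h_k(v)$. Its neighbour $u'$ in $c\times\{1\}$ therefore satisfies $\|h(u')\|=\|h(u)+z\|<\|h(u)\|$. Thus $u'$ precedes $u$ in our list and lies in $Y_n$, which proves \eqref{eq:push}.

For $y\in V\cap D$ let $D_y\subseteq\Lambda\cap D$ be the link of $y$ in $D$. By \eqref{eq:push}, the graph $D_y$ contains all vertices of $\Lambda_z$, and also all edges of $\Lambda$ that join a vertex of $D_y$ to a vertex of $\Lambda_z$. So $D_y$ is non-empty and connected, by (b) and (c). By (a) there is a vertex $y_0\in V$ with label $z$, and by \eqref{eq:push} the cone $y_0\ast(\Lambda\cap D)$ is contained in $D$. We obtain $D$ from this cone by attaching the cones $y\ast D_y$, for $y\neq y_0$, along the connected graphs $D_y$. By van Kampen's theorem, $D$ is simply connected.

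Now $v$ has a neighbourhood in $Y_n$ that is an open cone on $D$, and $Y_n\setminus\{v\}$ deformation retracts to $Y_{n-1}$ by radial projection in each cube containing $v$. Hence, again by van Kampen's theorem, $Y_{n-1}\hookrightarrow Y_n$ induces a bijection on components and an isomorphism on fundamental groups at every base point. This holds for all $n>n_0$, and $Y$ is the union of the $Y_n$. So the finite complex $Y_{n_0}$ is connected, and $\pi_1(Y_{n_0})\cong\pi_1(Y)=\ker(\phi)$.
\end{proof}

As in Stallings' example, the obstruction to $F_3$ will be the third homology.

\begin{lemma}\label{lem:notF3}
Suppose that $X$ is aspherical and has more $3$-cubes than squares. Then the kernel of a non-trivial homomorphism $\phi\colon\pi_1(X)\to\Z^m$ is not of type $F_3$.
\end{lemma}

\begin{proof}
Let $Q$ be the image of $\phi$ and let $Y$ be the cover corresponding to $\ker(\phi)$. The group ring $R=\Z[Q]$ is a ring of Laurent polynomials in at least one variable, and in particular an integral domain. The cellular chain group $C_i(Y)$ is a free $R$-module with one generator for each $i$-cube of $X$. Comparing ranks, we see that $\partial\colon C_3(Y)\to C_2(Y)$ has non-zero kernel. Being a submodule of a free module, this kernel contains a copy of $R$, so it is not finitely generated as an abelian group. Since $Y$ is aspherical and $3$-dimensional, the kernel of $\partial$ equals $H_3(\ker(\phi);\Z)$. But the third homology of a group of type $F_3$ is finitely generated.
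\end{proof}

\section{Coabelian subgroups from complexes of Lambert cubes}\label{sec:examples}

Fix $m\geq 1$ and a prime $p\geq\max\{7,4m\}$. Throughout this section the index $i\in\{1,2,3\}$ is read modulo $3$.

\subsection{Definition of the graph}

Let $A$ and $B$ be disjoint copies of $\Fp^2$. Define a bipartite graph $\Gamma$ on $A\sqcup B$ by joining $(s,x)\in A$ to $(t,y)\in B$ when
\[
y-x=st.
\]
This is the incidence graph of non-vertical lines and points in the affine plane. For a vertex $u$ we write $\bar u\in\Fp$ for its first coordinate and $N(u)$ for its set of neighbours. For $S,T\subseteq\Fp$ let $\Gamma(S,T)$ be the subgraph spanned by the $a\in A$ with $\bar a\in S$ and the $b\in B$ with $\bar b\in T$.

\begin{lemma}\label{lem:graph}
The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item For every vertex $u$, the map $N(u)\to\Fp$, $w\mapsto\bar w$, is a bijection.
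\item Every embedded cycle has at least six edges.
\item If $|S|,|T|\geq 2$, then $\Gamma(S,T)$ is connected. In particular, $\Gamma$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. It shows that there is a unique path starting at $(s,x)\in A$ whose next four vertices have given first coordinates $t,s',t',s$. This path ends at
\[
(s,\ x+st-s't+s't'-st')=\bigl(s,\ x+(s-s')(t-t')\bigr).
\]
An embedded $4$-cycle would be such a path, with $s\neq s'$ and $t\neq t'$ by (1). But then the path is not closed. As $\Gamma$ is bipartite, (2) follows.

For (3), choose distinct $s,s'\in S$ and distinct $t,t'\in T$. Since $(s-s')(t-t')$ generates the additive group $\Fp$, the paths above connect all $a\in A$ with $\bar a=s$ inside $\Gamma(S,T)$. By (1), every vertex of $\Gamma(S,T)$ is joined to one of these by a path in $\Gamma(S,T)$ of length at most two.
\end{proof}

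\subsection{The cube complex and its links}

Let $K=A\ast B$ be the complete bipartite graph on $A$ and $B$. Following Lodha \cite{Lod-18}, let $X\subseteq K\times K\times K$ be the union of the cubes
\begin{equation}\label{eq:cubes}
[a_1,b_1]\times[a_2,b_2]\times[a_3,b_3]\qquad\text{such that $a_1b_2$, $a_2b_3$ and $a_3b_1$ are edges of $\Gamma$,}
\end{equation}
where $a_i\in A$ and $b_i\in B$. The $3$-cubes thus correspond to triples of edges of $\Gamma$. Replacing one of the three edges by an adjacent one gives a cube that shares a square with the original. Since $\Gamma$ is connected, so is $X$.

A square of $X$ prescribes five of the six letters in \eqref{eq:cubes}, and the sixth can be any neighbour of its partner in $\Gamma$. So every square lies in exactly $p$ of the $3$-cubes. As $p\geq 7$, we get
\begin{equation}\label{eq:count}
\#\{3\text{-cubes}\}=\tfrac{p}{6}\cdot\#\{\text{squares}\}>\#\{\text{squares}\}.
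\end{equation}

A vertex $v=(v_1,v_2,v_3)$ of $X$ prescribes one letter $v_i$ from each pair $\{a_i,b_i\}$. Its link is a union of triangles, one for each choice of the remaining letters $w_1,w_2,w_3$ allowed by \eqref{eq:cubes}. Here $w_i$, viewed as a vertex of the link, stands for the edge at $v$ in the $i$-th direction that replaces $v_i$ by $w_i$. Cyclic permutations of the factors preserve $X$, and up to these there are four kinds of vertices. Reading off the conditions in \eqref{eq:cubes}, we find in each case that
\[
L_{v,X}=\Lambda\ast V,
\]
where $w_1w_2$ ranges over the edges of the graph $\Lambda$ and $w_3$ ranges over the set $V$ in the following table.
\begin{equation}\label{eq:links}
\begin{array}{c|c|c|c}
 & v & \Lambda & V\\ \hline
\text{Type 1} & (a_1,a_2,a_3) & N(a_3)\ast N(a_1) & N(a_2)\\
 & (b_1,b_2,b_3) & N(b_2)\ast N(b_3) & N(b_1)\\ \hline
\text{Type 2} & (b_1,a_2,a_3) & \Gamma & N(a_2)\\
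 & (b_1,a_2,b_3) & \Gamma & N(b_1)
\end{array}
\end{equation}

\subsection{Hyperbolicity of the cube complex}\label{sec:hyperbolic}

We use the following standard facts from \cite{BriHae-99}.
\begin{itemize}
\item A finite metric graph with no embedded cycle shorter than $2\pi$ is CAT(1), and the spherical join of two CAT(1) spaces is CAT(1) (see II.1.15 and II.3.15).
\item A finite connected complex of compact convex hyperbolic polyhedra, glued by isometries of faces, has CAT($-1$) universal cover if all its vertex links are CAT(1) (see II.5.2 and II.4.1).
\item A CAT($-1$) space is contractible and has uniformly thin triangles (see II.1.5 and III.H.1.2).
\end{itemize}

\begin{lemma}\label{lem:hyperbolic}
The complex $X$ has a piecewise hyperbolic metric whose universal cover is \textup{CAT($-1$)}. Hence $X$ is aspherical and $\pi_1(X)$ is hyperbolic.
\end{lemma}

\begin{proof}
Consider the convex polyhedron
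\[
P=\{x\in\R^3\mid x_i\geq 0\ \text{ and }\ 4x_i+x_{i+1}\leq 2\ \text{ for all } i\}\subseteq[0,\tfrac12]^3.
\]
Let $P_i^A$ be its face $x_i=0$ and $P_i^B$ its face $4x_i+x_{i+1}=2$. These two faces are disjoint. Each of the eight choices of one face from every pair determines a vertex: we get $(0,0,0)$, $(\frac25,\frac25,\frac25)$, and the cyclic permutations of $(\frac12,0,0)$ and $(\frac38,\frac12,0)$. So $P$ is a combinatorial cube.

Since $P$ lies in the open unit ball, it is a compact polyhedron in the Klein model of $\mathbb{H}^3$. In this model a half-space $\{x\cdot r\leq c\}$ has outward normal $(r;c)\in\R^{3,1}$, where $\langle(r;c),(r';c')\rangle=r\cdot r'-cc'$. The dihedral angle between adjacent faces with outward unit normals $\nu,\nu'$ has cosine $-\langle\nu,\nu'\rangle$. The outward unit normals of $P_1^A$ and $P_1^B$ are
\[
(-1,0,0;0)\qquad\text{and}\qquad\tfrac{1}{\sqrt{13}}\,(4,1,0;2),
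\]
and the others arise by cyclically permuting the first three entries. Taking products, we see that the dihedral angle along the three edges $P_i^B\cap P_{i+1}^A$ is
\[
\theta=\arccos\tfrac{1}{\sqrt{13}}>\tfrac{\pi}{3},
\]
and that the other nine dihedral angles are $\pi/2$.

The map $K\to[0,1]$ sending $A$ to $0$ and $B$ to $1$ induces a map $X\to[0,1]^3$ that is a homeomorphism on each $3$-cube. Identify $[0,1]^3$ with $P$ so that the faces with $i$-th coordinate $0$ and $1$ become $P_i^A$ and $P_i^B$ respectively. Pulling back the metric of $P$ to each cube makes $X$ a complex of hyperbolic polyhedra glued by isometries.

Let $v$ be a vertex in table \eqref{eq:links}. Put $\alpha=\pi/2$ if $v$ has Type 1 and $\alpha=\theta$ if $v$ has Type 2. In every $3$-cube at $v$, the edge at $v$ in the third direction has dihedral angle $\alpha$, and the other two have dihedral angle $\pi/2$. The link of $v$ in this cube is the spherical triangle with these angles, namely the join of an equatorial arc $w_1w_2$ of length $\alpha$ with the pole $w_3$. Thus $L_{v,X}$ is the spherical join of the graph $\Lambda$, with edges of length $\alpha$, and the set $V$, with points at mutual distance $\pi$.

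Embedded cycles in $\Lambda$ have length at least $4\cdot\pi/2=2\pi$ for Type 1. For Type 2 they have length at least $6\theta>2\pi$, by Lemma \ref{lem:graph}(2). So all vertex links are CAT(1), and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

Since $p\geq 4m=2|E|$, there is a map $\varepsilon\colon\Fp\to E$ that takes every value at least twice. Give the edge of $K$ from $a\in A$ to $b\in B$ the label $\varepsilon(\bar a+\bar b)$, and give its reverse the label $-\varepsilon(\bar a+\bar b)$. An oriented edge of $X$ moves a single coordinate along an oriented edge of $K$, and we give it the label of that edge. This is a labelling of $X$, so it defines a homomorphism $\phi$ from $G=\pi_1(X)$ to $\Z^m$.

To check the hypotheses of Theorem \ref{thm:fp}, fix $z\in E$ and a vertex $v$. By symmetry we may assume that $v$ is as in table \eqref{eq:links}. The vertex $w_i$ of the link has label $\pm\varepsilon(\bar v_i+\bar w_i)$, where the sign depends only on $v_i$. Hence there are sets $S_1,S_2,S_3\subseteq\Fp$, each with at least two elements, such that
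\[
w_i\text{ has label }z\quad\Longleftrightarrow\quad\bar w_i\in S_i.
\]
By Lemma \ref{lem:graph}(1), each set $N(u)$ in the table contains a vertex with label $z$. This gives (a). It also gives (b) and (c) for Type 1, where $\Lambda$ is the join of two such sets. For Type 2 we have $\Lambda=\Gamma$ and $\Lambda_z=\Gamma(S_1,S_2)$, so (b) follows from Lemma \ref{lem:graph}(3) and (c) from Lemma \ref{lem:graph}(1).

By Theorem \ref{thm:fp}, the kernel of $\phi$ is finitely presented and the image has finite index in $\Z^m$. The image is therefore isomorphic to $\Z^m$, and we may regard $\phi$ as an epimorphism onto $\Z^m$. By Lemma \ref{lem:hyperbolic}, the group $G$ is hyperbolic and $X$ is aspherical. Finally, \eqref{eq:count} and Lemma \ref{lem:notF3} show that $\ker(\phi)$ is not of type $F_3$. \qed

\end{document}
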